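\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathit{OPT}}

\title{A Short Proof for Deterministic and Fast Submodular Maximization subject to a Matroid Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buchbinder and Feldman proved that non-oblivious local search gives a $(1-1/e-\eps)$-approximation for maximizing a monotone submodular function over a matroid of rank $r$ on $n$ elements, using $\tilde{O}_\eps(nr)$ queries deterministically and $\tilde{O}_\eps(n+r\sqrt{n})$ queries with randomization. Terao recently improved both bounds to $\tilde{O}_\eps(n)$. We give a short, self-contained proof of the theorem of Buchbinder and Feldman. Both of its parts follow from one {\bf deterministic} algorithm that makes $O_\eps(n)$ value queries and $O_\eps(n\log(r+1))$ independence queries. The elements of the solution are colored, and each step of our search may delete elements of only one color. With this restriction, a step is a single scan of the ground set in which every element is weighed once.
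\end{abstract}

\section{Introduction}

Maximizing a non-negative monotone submodular function over the independent sets of a matroid has been a benchmark problem for almost fifty years. Fisher et al.~\cite{FNW78} showed that the greedy algorithm and local search both give a $1/2$-approximation, and Nemhauser and Wolsey~\cite{NW78} showed that no ratio above $1-1/e$ is achievable with polynomially many queries. The gap was closed by the randomized Continuous Greedy algorithm of C\u{a}linescu et al.~\cite{CCPV11}. Later works~\cite{BV14,BFS17,KT24} reduced the query complexity of $(1-1/e-\eps)$-approximation to $\tilde{O}_\eps(n\sqrt{r})$, where $n$ is the size of the ground set and $r$ is the rank of the matroid.\footnote{A tilde hides poly-logarithmic factors, and a subscript $\eps$ hides factors that are functions of $\eps$ alone.}

Filmus and Ward~\cite{FW14} reached the optimal ratio by \emph{non-oblivious} local search, that is, a local search guided by an auxiliary function in place of the objective. Their function has to be estimated by sampling, and the best deterministic ratio remained $0.5008$~\cite{BFG23} until the work of Buchbinder and Feldman~\cite{BF24}. They colored the solution with $O(1/\eps)$ colors, and defined an auxiliary function of the color classes that can be evaluated exactly. Their main theorem states that the resulting deterministic non-oblivious local search gives a $(1-1/e-O(\eps))$-approximation with $\tilde{O}_\eps(nr)$ queries, and that randomization reduces the number of queries to $\tilde{O}_\eps(n+r\sqrt{n})$. The two bounds come from two search procedures, which are analyzed separately.

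Very recently, Terao~\cite{Terao26} obtained $\tilde{O}_\eps(n)$ queries deterministically with the same auxiliary function. A phase of this algorithm goes through a decreasing sequence of thresholds. It measures gains against a growing set, measures losses against a shrinking set, and protects the elements whose loss has become too large. The analysis uses a version of the key inequality of~\cite{BF24} that involves both sets. Terao also gave a randomized variant whose dependence on $1/\eps$ is polynomial.

\subsection{Our Contribution}

We give a short proof of the following theorem. It implies both parts of the main theorem of~\cite{BF24}, since its query complexity is below both of their bounds. It also recovers the deterministic result of~\cite{Terao26}, without the poly-logarithmic factor in the number of value queries.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$, there is a deterministic non-oblivious local search algorithm that gives a $(1-1/e-\eps)$-approximation for maximizing a non-negative monotone submodular function subject to a matroid constraint. It makes $2^{O(1/\eps)}\cdot n$ value queries and $O(\eps^{-6}n\log(r+1))$ independence queries.
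\end{theorem}

What makes local search slow is that every swap changes the cost of deleting each of the other elements of the solution. Our observation is that the approximation guarantee does not need these individual costs. It needs only the costs of deleting \emph{entire color classes}. Within one class, we may order the elements and weigh each by its marginal contribution in this order. The weights add up to the cost of deleting the class, and they bound the cost of deleting any part of it. Hence, if a step deletes from only one class, no weight ever has to be updated. There are only $O(1/\eps)$ classes, so we can afford to try them all. This leads to the next proposition, in which $g(X\mid Y)\triangleq g(X\cup Y)-g(Y)$ and $S_{-k}\triangleq S\setminus S_k$.

\begin{proposition}\label{prop:step}
Let $g$ be a monotone submodular function and $\cM$ a matroid of rank $r$, both over a ground set of size $n$. There is a deterministic algorithm that gets $\beta\in(0,1)$ and a base $S$ partitioned into (possibly empty) classes $S_1,\dots,S_\ell$, and exchanges elements of one class to obtain a base $S'$ such that $g(S')\geq g(S)$ and
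\begin{equation}\label{eq:step}
g(S')-g(S)\geq\frac{\beta}{\ell}\Big[(1-\beta)\cdot g(T\mid S)-\sum_{k=1}^{\ell}g(S_k\mid S_{-k})\Big]
\qquad\text{for every independent set $T$.}
\end{equation}
It uses $O(n+\ell)$ evaluations of $g$ and $O(n\ell\log(r+1))$ independence queries.
\end{proposition}

For the right auxiliary function $g$, a telescoping sum shows that the bracket in~\eqref{eq:step} is large for some $T$ unless $S$ is already a good solution. Thus, $O_\eps(1)$ steps suffice. In contrast to~\cite{BF24}, the proof involves no randomized procedure, no base exchange bijection and no dummy elements. In contrast to~\cite{Terao26}, the algorithm has no sequence of thresholds, no estimate of the scale of the objective and no re-evaluation of gains or losses, and the key inequality is needed for just one set. The proof relies on nothing beyond the basic facts listed in Section~\ref{sec:prelim}.

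Several ingredients are taken from earlier work. The colored matroid and the auxiliary function are those of~\cite{BF24}, up to scaling and a small change in one constant, and Lemma~\ref{lem:potential} is a compressed form of their analysis, which builds on~\cite{FW14}. The outer loop, which performs a fixed number of steps and keeps the best solution seen, appears in~\cite{Terao26}. Ordered marginal weights, swaps that require a multiplicative improvement, and the analysis through the set of all accepted elements come from the streaming algorithms of Chakrabarti and Kale~\cite{CK15} and Chekuri et al.~\cite{CGQ15}. Our use of them is closest to the multi-pass algorithm of Huang et al.~\cite{HTW20}. Finally, the counting in Lemma~\ref{lem:rejected} can be viewed as a weak form of the partition exchange theorem of Greene and Magnanti~\cite{GM75}, although we prove it directly. Our contribution is the restriction to one color class, which makes these tools fit together.

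\subsection{Additional Related Work}

Buchbinder and Feldman~\cite{BF25} gave a second deterministic $(1-1/e-\eps)$-approximation, based on an extension of the multilinear extension. Its rounding step makes $O_\eps(n^5\log^2 n)$ independence queries, and a randomized version makes $\tilde{O}_\eps(n+r^{3/2})$ queries in total. Li~\cite{Li26} sharpened the number of colors required by~\cite{BF24}. Ganz Rozenman et al.~\cite{GKSS26} found a very simple algorithm that swaps elements at the events of a Poisson process, but it is randomized and relies on the multilinear extension. Randomized multi-pass streaming algorithms with ratio $1-1/e-\eps$, also based on local search, appear in~\cite{FLNSZ22,Streaming26}.

\paragraph{Paper Structure.} Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:algorithm} derives Theorem~\ref{thm:main} from Proposition~\ref{prop:step}, and Section~\ref{sec:step} proves the proposition.

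\section{Preliminaries}\label{sec:prelim}

We write $S+u$ for $S\cup\{u\}$, $S-u$ for $S\setminus\{u\}$, and $[\ell]$ for $\{1,\dots,\ell\}$. For weights $w$, we let $w(X)\triangleq\sum_{u\in X}w(u)$. For a set function $f$ over a ground set $\cN$, we let $f(X\mid S)\triangleq f(S\cup X)-f(S)$ and $f(u\mid S)\triangleq f(\{u\}\mid S)$. The function is \emph{monotone and submodular} if $f(u\mid S)\geq f(u\mid T)\geq 0$ for all $S\subseteq T\subseteq\cN$ and $u\in\cN$. Adding the elements of $X$ one at a time shows that such a function obeys $f(X\mid S)\leq\sum_{u\in X\setminus S}f(u\mid S)$.

Let $\cM=(\cN,\cI)$ be a matroid of rank $r\geq1$. A \emph{circuit} is a minimal dependent set, and a set \emph{spans} an element if adding the element does not increase its rank. We use the following textbook facts (see, e.g., Chapter~1 of~\cite{Oxley11}).
\begin{itemize}
\item Every independent set can be extended to a base using elements of any given base.
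\item If $B$ is a base and $v\notin B$, then $B+v$ contains a unique circuit, denoted by $C(B,v)$. This circuit contains $v$, and $B-u+v$ is a base for every $u\in C(B,v)-v$.
\item Every element of a circuit is spanned by the rest of the circuit. Spanning is transitive, and a set that spans a base has at least $r$ elements.
\end{itemize}

The next lemma is the binary search technique of~\cite{CLSSW19,Nguyen19}.

\begin{lemma}\label{lem:search}
Given a base $B$, an element $v\notin B$ and weights on a set $X\subseteq B$, one can find a lightest element of $X\cap C(B,v)$, or determine that there is none, with $O(\log(r+1))$ independence queries.
\end{lemma}
\begin{proof}
List $X$ as $x_1,x_2,\dots$ by non-decreasing weight. The set $(B+v)\setminus\{x_1,\dots,x_i\}$ is independent exactly when one of $x_1,\dots,x_i$ lies in $C(B,v)$. Binary search finds the least such $i$, if there is one.
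\end{proof}

In our problem, $f$ is non-negative, monotone and submodular, and the goal is to maximize it over $\cI$. A \emph{value query} returns $f(S)$ for a given set $S$, and an \emph{independence query} tells whether $S\in\cI$. We denote an optimal solution by $\OPT$.

\section{Algorithm}\label{sec:algorithm}

In this section, we prove Theorem~\ref{thm:main} assuming Proposition~\ref{prop:step}. Throughout the section,
\[
\ell\triangleq\lceil 2/\eps\rceil,\qquad \beta\triangleq\frac{1}{\ell+1},\qquad q\triangleq 1+\beta,\qquad \alpha\triangleq 1-q^{-\ell}\enspace.
\]
These values obey $(1-\beta)/\ell=\beta$. Moreover, the inequality $(1+1/x)^{x+1}\geq e$ for $x=\ell+1$ gives $q^{-\ell}\leq q^2/e\leq 1/e+\beta$, and thus $\alpha\geq 1-1/e-\beta$.

\subsection{Auxiliary Function}

Let $\cN'\triangleq\cN\times[\ell]$, and call $(u,k)$ the copy of $u$ with \emph{color} $k$. For $S\subseteq\cN'$, let $S_k$ be the set of elements of $S$ with color $k$. For $J\subseteq[\ell]$, let $\pi_J(S)$ be the set of elements of $\cN$ that have a copy in $S$ with a color in $J$, and let $\pi(S)\triangleq\pi_{[\ell]}(S)$. We call $S$ independent if $\pi(S)\in\cI$ and $|\pi(S)|=|S|$. This defines a matroid $\cM'$ of rank $r$, namely, $\cM$ with each element replaced by $\ell$ parallel copies. An independence query to $\cM'$ costs at most one query to $\cM$.

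For $0\leq i\leq\ell$, let $\phi_i(S)$ be the average of $f(\pi_J(S))$ over all sets $J$ of $i$ colors. In particular, $\phi_0(S)=f(\varnothing)$ and $\phi_\ell(S)=f(\pi(S))$. The search is guided by
\[
g(S)\triangleq\sum_{i=1}^{\ell}\frac{q^{i-1}}{i}\cdot\phi_i(S)\enspace.
\]
The marginal contribution of $(u,k)$ to the function $S\mapsto f(\pi_J(S))$ is $f(u\mid\pi_J(S))$ if $k\in J$, and $0$ otherwise. Hence, these functions are non-negative, monotone and submodular, and so is $g$. One evaluation of $g$ costs at most $2^\ell$ value queries.

The following lemma lower bounds the bracket in Inequality~\eqref{eq:step}.

\begin{lemma}\label{lem:potential}
For every $S\subseteq\cN'$, there is an independent set $T$ of $\cM'$ such that
\[
(1-\beta)\cdot g(T\mid S)-\sum_{k=1}^{\ell}g(S_k\mid S_{-k})\geq q^{\ell}\cdot\big[\alpha\cdot f(\OPT)-f(\pi(S))\big]\enspace.
\]
\end{lemma}
\begin{proof}
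Let $d_i\triangleq f(\OPT)-\phi_i(S)$, and let $T_k\triangleq\OPT\times\{k\}$, which is independent in $\cM'$. Fix $i\in[\ell]$, and let $J$ be a uniformly random set of $i$ colors. Adding $T_k$ to $S$, or deleting $S_k$ from it, affects $\pi_J(S)$ only when $k\in J$. Therefore,
\begin{align*}
\sum_{k=1}^{\ell}\phi_i(T_k\mid S)&=\bE\Big[\sum_{k\in J}f(\OPT\mid\pi_J(S))\Big]\geq i\cdot d_i\enspace,\\
\sum_{k=1}^{\ell}\phi_i(S_k\mid S_{-k})&=\bE\Big[\sum_{k\in J}\big(f(\pi_J(S))-f(\pi_{J-k}(S))\big)\Big]=i\cdot(d_{i-1}-d_i)\enspace.
\end{align*}
The first line uses the monotonicity of $f$. The second uses the fact that deleting a random color from $J$ leaves a uniformly random set of $i-1$ colors. Since $(1-\beta)/\ell=\beta$, the average of the left-hand side of the lemma over $T\in\{T_1,\dots,T_\ell\}$ is at least
\[
\sum_{i=1}^{\ell}q^{i-1}\big[\beta d_i-(d_{i-1}-d_i)\big]=\sum_{i=1}^{\ell}\big[q^id_i-q^{i-1}d_{i-1}\big]=q^\ell d_\ell-d_0\enspace.
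\]
The lemma follows because $d_\ell=f(\OPT)-f(\pi(S))$ and $d_0\leq f(\OPT)$.
\end{proof}

\subsection{Final Algorithm}

Our local search appears as Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Non-Oblivious Search over Color Classes}}\label{alg:main}
Find a base $B$ of $\cM$ greedily, and let $S^{(0)}\gets B\times\{1\}$.\;
\For{$t=1$ \KwTo $m\triangleq(\ell+1)^4$}{
Apply Proposition~\ref{prop:step} to $g$, $\cM'$, $\beta$ and the base $S^{(t-1)}$, partitioned by color. Let $S^{(t)}$ be the resulting base.\;
}
\Return the set among $\pi(S^{(0)}),\dots,\pi(S^{(m)})$ that maximizes $f$.\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The output of Algorithm~\ref{alg:main} is a base of $\cM$. Denote its value by $V$. By Proposition~\ref{prop:step} and Lemma~\ref{lem:potential}, each iteration increases $g$ by at least $(\beta/\ell)\cdot q^\ell\cdot[\alpha\cdot f(\OPT)-V]$. On the other hand, $g(S^{(0)})\geq0$, and $g(S^{(m)})\leq\ell q^\ell\cdot f(\OPT)$ because every set $\pi_J(S^{(m)})$ is independent in $\cM$. Summing over the $m$ iterations gives
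\[
\alpha\cdot f(\OPT)-V\leq\frac{\ell^2}{\beta m}\cdot f(\OPT)\leq\beta\cdot f(\OPT)\enspace.
\]
Hence, $V\geq(1-1/e-2\beta)\cdot f(\OPT)\geq(1-1/e-\eps)\cdot f(\OPT)$.

The initial base costs $n$ independence queries, and choosing the output costs $m+1$ value queries. Since $|\cN'|=n\ell$, each of the $m=O(\ell^4)$ iterations uses $O(n\ell)$ evaluations of $g$ and $O(n\ell^2\log(r+1))$ independence queries. The totals are $O(2^\ell\ell^5n)$ value queries and $O(\ell^6n\log(r+1))$ independence queries.
\end{proof}

\section{A Fast Algorithm for Improving a Base}\label{sec:step}

In this section, we prove Proposition~\ref{prop:step}. Accordingly, $g$ is now any monotone submodular function, and $\cM=(\cN,\cI)$ is any matroid. Algorithm~\ref{alg:step} keeps, for each class $S_k$, a candidate replacement $X_k$. It scans the elements outside $S$ and offers each of them to all the candidates. The set $A$ consists of $S$ and of every element accepted so far, including those that were later evicted.

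\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Improve One Class}}\label{alg:step}
\For{each $k\in[\ell]$}{
Let $X_k\gets S_k$.\;
List $S_k$ as $u_1,u_2,\dots$, and set $w(u_i)\gets g(u_i\mid S_{-k}\cup\{u_1,\dots,u_{i-1}\})$ for every $i$.\;
}
Let $A\gets S$.\;
\For{each $v\in\cN\setminus S$}{
Set $w(v)\gets g(v\mid A)$.\;
\For{each $k\in[\ell]$}{
Let $u$ be a lightest element of $X_k\cap C(S_{-k}\cup X_k,v)$.\;
\If{$u$ exists and $w(u)<(1-\beta)\cdot w(v)$}{
Update $X_k\gets X_k-u+v$ and $A\gets A+v$.\;
}
}
}
\Return a set $S'$ maximizing $g$ among the sets $S_{-k}\cup X_k$ for $k\in[\ell]$.\;
\end{algorithm}

Each set $S_{-k}\cup X_k$ is a base at all times. The weights are non-negative and are assigned once, so the algorithm evaluates $g$ only $O(n+\ell)$ times. By Lemma~\ref{lem:search}, it makes $O(n\ell\log(r+1))$ independence queries. It remains to bound $g(S')$. Unless stated otherwise, $A$ and $X_k$ denote the final values of these sets. Let
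\[
\Delta\triangleq\sum_{k=1}^{\ell}w(X_k)-w(S)
\]
be the total weight gained by the candidates. The first lemma shows that this gain translates into progress in $g$, and that it pays for all the accepted elements.

\begin{lemma}\label{lem:accepted}
For every $k\in[\ell]$, $w(S_k)=g(S_k\mid S_{-k})$. Moreover, $\ell\cdot[g(S')-g(S)]\geq\Delta\geq\beta\cdot g(A\mid S)$.
\end{lemma}
\begin{proof}
The equality is a telescoping sum. Next, list the elements of $X_k$ in the order in which they were weighed. The weight of each one is its marginal contribution to a set that contains $S_{-k}$ and all the elements before it in the list. By submodularity, $w(X_k)\leq g(X_k\mid S_{-k})$, and therefore,
\[
g(S')-g(S)\geq g(X_k\mid S_{-k})-g(S_k\mid S_{-k})\geq w(X_k)-w(S_k)\enspace.
\]
Summing over $k$ gives the first inequality.

A swap that brings in $v$ increases $\sum_kw(X_k)$ by $w(v)-w(u)\geq\beta\cdot w(v)$, and every element of $A\setminus S$ is brought in by at least one swap. Thus, $\Delta\geq\beta\cdot w(A\setminus S)$. Finally, $w(A\setminus S)=g(A\mid S)$ is again a telescoping sum.
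\end{proof}

The second lemma handles the elements that all the candidates rejected.

\begin{lemma}\label{lem:rejected}
For every independent set $T$, $(1-\beta)\cdot w(T\setminus A)\leq\sum_{k=1}^{\ell}w(X_k)$.
\end{lemma}
\begin{proof}
Fix $\tau>0$, and define
\[
Z\triangleq\{v\in T\setminus A\mid(1-\beta)\cdot w(v)\geq\tau\}\qquad\text{and}\qquad Y_k\triangleq\{u\in X_k\mid w(u)\geq\tau\}\enspace.
\]
It suffices to prove that $|Z|\leq\sum_k|Y_k|$, since integrating this inequality over $\tau\in(0,\infty)$ gives the lemma.

We first claim that $S_{-k}\cup Y_k$ spans $Z$ for every $k$. To see this, let $Y_k$ evolve together with $X_k$ during the scan. When an element $v\in Z$ is rejected, all the elements of $X_k$ in its circuit weigh at least $(1-\beta)\cdot w(v)\geq\tau$. Hence, $S_{-k}\cup Y_k$ spans $v$ at that moment. Furthermore, the span of $S_{-k}\cup Y_k$ never shrinks. Indeed, if a swap evicts an element $u\in Y_k$, then the incoming element and the other elements of $X_k$ in its circuit all weigh at least $w(u)\geq\tau$. After the swap, the rest of this circuit therefore lies in $S_{-k}\cup Y_k$, and it spans $u$. This proves the claim.

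Now extend $Z$ to a base $Z\cup P$ using a set $P\subseteq S$ of $r-|Z|$ elements. The set $S_{-k}\cup Y_k\cup(P\cap S_k)$ spans $Z$ and contains $P$, so it has at least $r$ elements. Since $|S_{-k}|=r-|S_k|$, we get $|Y_k|\geq|S_k|-|P\cap S_k|$. Summing over $k$ yields $\sum_k|Y_k|\geq r-|P|=|Z|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Lemma~\ref{lem:accepted} and the monotonicity of $g$ imply that $g(S')\geq g(S)$. Let $T$ be an independent set. Since $A$ only grows, submodularity gives $g(v\mid A)\leq w(v)$ for every $v\notin A$. Thus,
\[
g(T\mid S)\leq g(A\mid S)+g(T\mid A)\leq g(A\mid S)+w(T\setminus A)\enspace.
\]
Multiplying by $1-\beta$ and applying Lemmas~\ref{lem:accepted} and~\ref{lem:rejected}, we get
\[
(1-\beta)\cdot g(T\mid S)\leq\frac{1-\beta}{\beta}\cdot\Delta+w(S)+\Delta=\frac{\Delta}{\beta}+\sum_{k=1}^{\ell}g(S_k\mid S_{-k})\enspace.
\]
Inequality~\eqref{eq:step} follows because $\Delta\leq\ell\cdot[g(S')-g(S)]$.
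\end{proof}

\section{Conclusion}

We have shown that the colors of~\cite{BF24}, which were introduced to avoid sampling, also make local search fast: restricting deletions to one color class reduces each step to a single scan with fixed weights. Two questions remain. The first is whether the logarithmic factor in the number of independence queries, which comes only from Lemma~\ref{lem:search}, can be removed. The second, raised in~\cite{BF24}, is whether a deterministic algorithm can depend polynomially on $1/\eps$. In our algorithm, the only super-polynomial cost is the $2^\ell$ value queries needed to evaluate $g$.

\end{document}
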